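\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnn}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GX}{[G\curvearrowright X]}
\newcommand{\Huf}{H_0^{uf}(G\curvearrowright X)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Free groups and the homological characterization of topological amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the homological characterization of topological amenability, due to Brodzki, Niblo, Nowak and Wright, to all actions of locally compact groups on locally compact spaces. We show that the fundamental class of an action vanishes precisely when an almost isometric random copy of the free group preserves a probability measure, and deduce a characterization of amenability by the vanishing of entire homology groups. We also characterize exactness, and property A, by the first Betti numbers of finite subgraphs of large girth. An example shows that for property A subgraphs cannot be replaced by coarsely embedded graphs.
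\end{abstract}

\maketitle

Block and Weinberger \cite{BW} proved that a finitely generated group is non-amenable if and only if its fundamental class in uniformly finite homology vanishes, and that in this case the whole $0$-dimensional homology vanishes. Whyte \cite{Whyte} found a geometric cause for this: the group is then partitioned into Lipschitz copies of a regular tree.

Brodzki, Niblo, Nowak and Wright \cite{BNNW} extended the first of these statements to actions. For a finitely generated group $G$ acting on a compact space $X$ they defined a class $\GX\in\Huf$, and proved that it is non-zero if and only if the action is topologically amenable. They also showed that the group $\Huf$ is often non-zero for non-amenable actions. In this paper we remove the hypotheses on $G$ and $X$, identify the geometric cause of the vanishing of $\GX$, and obtain homology groups whose vanishing does characterize amenability.

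Let $F$ be the free group on two generators. Given a word metric on $G$ and $r>0$, consider the maps $\omega:F\to G$ such that $\omega(e)=e$ and
\[
r\,d(v,w)\le d(\omega(v),\omega(w))\le(1+\eps)\,r\,d(v,w)\qquad(v,w\in F).
\]
The group $F$ acts on the pairs $(x,\omega)$, with $x\in X$, by moving the base point:
\begin{equation}\label{eq:action}
w^{-1}\cdot(x,\omega)=\big(\omega(w)^{-1}x,\ v\mapsto\omega(w)^{-1}\omega(wv)\big).
\end{equation}
We call a compact invariant set of such pairs a \emph{tree space of distortion $1+\eps$}. The definition for general $G$ is given in Section \ref{sec:free}. Our main result, Theorem \ref{thm:main}, is the following.

\begin{theoremnn}
Let a locally compact group $G$ act continuously on a locally compact space $X$, and let $\eps>0$. The following are equivalent:
\begin{enumerate}
\item the action is topologically amenable,
\item $\GX\ne0$ in $\Huf$,
\item no tree space of distortion $1+\eps$ carries an $F$-invariant probability measure,
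\item $H_0(F,C(Z))=0$ for every tree space $Z$ of distortion $1+\eps$.
\end{enumerate}
\end{theoremnn}

An amenable action of a non-amenable group has no invariant probability measure. The theorem says that, once random subgroups are allowed, this is the only obstruction to amenability. For a compactly generated group the word metric can be prescribed, and then one cannot take $\eps=0$.

The equivalence of (1) and (2) is close to the characterizations by invariant means in \cite{ADR,BNNW1,Monod,Renault}; see also Kranz's recent comparison of topological and measurewise amenability \cite{Kranz}. The main new content lies in (3) and (4). When $X$ is a point, an invariant measure on a tree space is a random embedding of $F$ in the sense of Monod \cite{MonodICM}. Gaboriau and Lyons \cite{GL} showed that every countable non-amenable group admits a random embedding of $F$, and Kun \cite{Kun} obtained a Lipschitz version. There are extensions to locally compact groups \cite{GM} and to measure preserving equivalence relations \cite{BHI}. Benjamini and Schramm \cite{BS} found bi-Lipschitz trees in non-amenable graphs, and the use of a tree-indexed random walk for this purpose is their idea. Here we obtain invariance and distortion $1+\eps$ together, over an arbitrary non-amenable action. The distortion bound appears to be new even for a point.

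A finitely generated group is exact if and only if it has property A, if and only if its action on $\beta G$ is amenable \cite{HR,GK,Ozawa}. For this action the obstruction has a finite form, which we prove for all graphs of bounded degree in Theorem \ref{thm:girth}.

\begin{theoremnn}
Let $\Gamma$ be a Cayley graph of a finitely generated group $G$. Then $G$ is exact if and only if the ratio $b_1(\Lambda)/|V(\Lambda)|$, for finite subgraphs $\Lambda$ of $\Gamma$, tends to zero as the girth of $\Lambda$ tends to infinity.
\end{theoremnn}

This is a converse to Willett's theorem \cite{Willett} that graphs of large girth and minimum degree three do not have property A. The closest earlier result is due to Fu, Li and Zhang \cite[Proposition 5.1]{FLZ}; see also \cite{DT,Kun}. In a space without property A they construct graphs of large girth and large mean degree whose edges join points at bounded distance. For a graph $\Gamma$ these are subgraphs of a power of $\Gamma$, whereas ours are subgraphs of $\Gamma$ itself. The difficulty of passing from a power to the original graph is pointed out, for the harder problem of spanning expanders, in \cite{BFK}.

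One would like to go further and find coarsely embedded graphs of large girth. In Theorem \ref{thm:example} we show that this is impossible for general graphs of bounded degree. We do not know whether it is possible for Cayley graphs.

\section{The uniformly finite homology of a locally compact action}

Unless stated otherwise, $G$ is a locally compact group with left Haar measure $\vol$, acting continuously on a non-empty locally compact space $X$. All spaces are Hausdorff, scalars are real, and we make no countability assumptions.

We give $C(X,L^1(G))$ the seminorms $\|\xi\|_C=\sup_{x\in C}\|\xi(x)\|_1$, for $C\subseteq X$ compact. The group acts on $L^1(G)$ by left translation, and on $C(X,L^1(G))$ by $(g\cdot\xi)(x)=g\,\xi(g^{-1}x)$. Put $\sigma(\xi)(x)=\int_G\xi(x)$, and let $W_0(G,X)$ be the subspace on which $\sigma(\xi)$ is a constant function. Then $\sigma$ belongs to the continuous dual $W_0(G,X)^*$.

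\begin{definition}
We set $H_n^{uf}(G\curvearrowright X)=H_n(G,W_0(G,X)^*)$, the homology of $G$ as an abstract group. The \emph{fundamental class} $\GX$ is the class of $\sigma$ in dimension $0$.
\end{definition}

For finitely generated $G$ and compact $X$ this is the definition in \cite{BNNW}. Since $H_0$ is the module of coinvariants, $\GX=0$ if and only if there are a finite set $S\subseteq G$ and functionals $\psi_s\in W_0(G,X)^*$ with
\begin{equation}\label{eq:boundary}
\sigma(\xi)=\sum_{s\in S}\psi_s(\xi-s\cdot\xi)\qquad(\xi\in W_0(G,X)).
\end{equation}
Let $\mathcal P$ be the set of $\xi\in W_0(G,X)$ with $\xi\ge0$ and $\sigma(\xi)=1$.

\begin{definition}
The action is \emph{topologically amenable} if there is a net $\xi_i$ in $\mathcal P$ such that $\sup_{g\in K}\|\xi_i-g\cdot\xi_i\|_C\to0$ for all compact $K\subseteq G$ and $C\subseteq X$.
\end{definition}

The definition by weak-* continuous families of probability measures \cite{AD} reduces to this one on convolving on the right with a probability density in $C_c(G)$. As in the classical theory of Hulanicki and Reiter, uniformity in $g$ can be dropped.

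\begin{lemma}\label{lem:finite}
Suppose that $\xi_i$ is a net in $\mathcal P$ with $\|\xi_i-g\cdot\xi_i\|_C\to0$ for every $g\in G$ and every compact $C$. Then the action is topologically amenable.
\end{lemma}

\begin{proof}
For $k\in C_c(G)$ put $k*\xi_i=\int k(g)\,g\cdot\xi_i\,dg$, so that $\|k*\xi_i\|_C\le\|k\|_1$. Fix $C$. The set $V$ of those $k$ with $\|k*\xi_i\|_C\to0$ is a subspace of $C_c(G)$, closed for the $L^1$ norm, and the convergence is uniform on $L^1$-compact subsets of $V$.

For $f\in C_c(G)$ and $g\in G$ we have
\[
\|(f*\delta_g-f)*\xi_i\|_C\le\|f\|_1\,\|g\cdot\xi_i-\xi_i\|_{(\operatorname{supp}f)^{-1}C}\to0,
\]
so $f*\delta_g-f\in V$. If $k\in C_c(G)$ has integral zero then $f*k=\int k(g)(f*\delta_g-f)\,dg$ lies in $V$. Letting $f$ run through an approximate identity we get $k\in V$.

Now fix a probability density $f\in C_c(G)$. Then $f*\xi_i\in\mathcal P$ and $f*\xi_i-g\cdot(f*\xi_i)=(f-gf)*\xi_i$. For compact $K$ the set $\{f-gf:g\in K\}$ is a compact subset of $V$, so the net $f*\xi_i$ has the required property.
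\end{proof}

\section{Vanishing of $H_0^{uf}(G\curvearrowright X)$}

In \cite{BNNW} the group $\Huf$ is shown to be non-zero when $G$ acts properly on a non-empty open invariant subset. We determine exactly when it is non-zero. The answer depends only on the stabilizers, which explains why different homology groups appear in our main theorem.

\begin{theorem}
Let $G$ be an infinite finitely generated group acting on a compact space $X$. Then $\Huf\ne0$ if and only if the closure of the set of stabilizers $\{G_x:x\in X\}$ in $\{0,1\}^G$ contains an amenable subgroup.
\end{theorem}

\begin{proof}
Let $S$ be a finite symmetric generating set. The group $\Huf$ is the cokernel of the adjoint of $\xi\mapsto(\xi-s\cdot\xi)_{s\in S}$. An adjoint is onto if and only if the original operator is bounded below. Thus $\Huf\ne0$ if and only if there are unit vectors $\xi_n\in W_0(G,X)$ with $\|\xi_n-g\cdot\xi_n\|_X\to0$ for every $g$.

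Given such vectors, choose $x_n$ with $\|\xi_n(x_n)\|_1=1$ and pass to a subsequence along which $G_{x_n}$ converges to a subgroup $H$. The probability measures $|\xi_n(x_n)|$ on $G$ are asymptotically $H$-invariant, so $H$ is amenable.

Conversely let $H$ be an amenable subgroup in the closure. Fix an integer $R\ge2$, let $B$ be the ball of radius $2R$ in $G$, and choose $x$ with $G_x\cap B=H\cap B$. There is a unit vector $f\in\ell^1(G)$ of sum zero with $\|hf-f\|_1\le1/R$ for $h\in H\cap B$: take half the difference of a finitely supported Reiter function of $H$ and a disjoint right translate. Choose a neighbourhood $V$ of $x$ with $gV\cap V=\emptyset$ for $g\in B\setminus G_x$, and a continuous $u:X\to[0,1]$ supported in $V$ with $u(x)=1$. Put
\[
u_g(y)=\max\{1-|g|/R,0\}\,u(g^{-1}y),\qquad m=\max_gu_g,\qquad
\xi(y)=m(y)\frac{\sum_gu_g(y)\,gf}{\sum_gu_g(y)},
\]
with $\xi(y)=0$ where $m(y)=0$. Then $\xi$ is continuous and $\sigma(\xi)=0$.

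If $y\in gV$ with $|g|\le R$, and $u_{g'}(y)>0$, then $g^{-1}g'\in H\cap B$. Hence $\|\xi(y)-m(y)gf\|_1\le1/R$, and in particular $\|\xi(x)\|_1\ge1/2$. We also have $|m(sy)-m(y)|\le1/R$ for $s\in S$. If $m(y)>0$ then $y\in gV$ for some $|g|<R$, and $sy\in sgV$, so $\|\xi(sy)-s\xi(y)\|_1\le3/R$. If $m(y)=0$ this norm is at most $1/R$. Letting $R\to\infty$ and normalizing gives the required vectors.
\end{proof}

\section{Free groups and the fundamental class}\label{sec:free}

Let $a,b$ be free generators of $F$, put $\Sigma=\{a^{\pm1},b^{\pm1}\}$, and write $|v|$ for word length. A compact symmetric neighbourhood $U$ of the identity in $G$ generates an open subgroup $G_U$, with word length $|g|_U=\min\{k\ge0:g\in U^k\}$.

\begin{definition}
Let $T\subseteq G_U$ be a finite symmetric set, $r>0$ and $\eps\ge0$. We write $\Omega=\Omega(U,T,r,\eps)$ for the set of maps $\omega:F\to G$ such that $\omega(e)=e$, $\omega(v)^{-1}\omega(vt)\in T$ for all $v\in F$ and $t\in\Sigma$, and
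\[
r|v^{-1}w|\le|\omega(v)^{-1}\omega(w)|_U\le(1+\eps)\,r|v^{-1}w|\qquad(v,w\in F).
\]
A \emph{tree space of distortion $1+\eps$} is a compact subset of some $X\times\Omega$ which is invariant under the action \eqref{eq:action} of $F$.
\end{definition}

The set $\Omega$ is closed in the product of the finite sets $T^{|v|}$, so it is compact and metrizable. If $G$ is finitely generated and $U$ generates it, we may take $T$ to be the ball of radius $(1+\eps)r$, and we recover the definition in the introduction. If $X$ is compact, then $X\times\Omega$ is itself a tree space.

\begin{lemma}\label{lem:duality}
Let $Z$ be a compact $F$-space. Then $H_0(F,C(Z))\ne0$ if and only if $Z$ carries an invariant Radon probability measure.
\end{lemma}

\begin{proof}
An invariant probability measure is a non-zero functional on the coinvariants. Conversely, suppose that $(f_a,f_b)\mapsto\sum_t(f_t-t^{-1}f_t)$ does not map $C(Z)^2$ onto $C(Z)$. Then its adjoint is not bounded below, so there are signed measures $\nu_n$ of norm one with $\|\nu_n-t\nu_n\|\to0$ for $t=a,b$. The same holds for $|\nu_n|$, and any weak-* limit point of these is an invariant probability measure.
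\end{proof}

An invariant measure on a tree space allows us to transfer a chain bounding the fundamental class of $F$ to a chain bounding $\sigma$.

\begin{proposition}\label{prop:transfer}
If a tree space $Z\subseteq X\times\Omega(U,T,r,\eps)$ carries an invariant Radon probability measure $\nu$, then $\GX=0$.
\end{proposition}

\begin{proof}
A choice of representatives for the open cosets $G_Ug$ gives a continuous map $\pi:G\to G_U$ with $\pi(hg)=h\pi(g)$ for $h\in G_U$. For $\omega\in\Omega$ and $g\in G$ let $p_\omega(g,\cdot)$ be the probability measure on $F$ proportional to
\[
v\mapsto4^{-|\omega(v)^{-1}\pi(g)|_U/r}.
\]
This weight is at most $4^{|\pi(g)|_U/r}4^{-|v|}$. Hence the normalizing sum converges, uniformly for $\omega\in\Omega$ and $g$ in a compact set. It follows that $p_\omega(g,v)$ is Borel in $g$, and continuous in $\omega$ uniformly for $g$ in compact sets.

For $\xi\in W_0(G,X)$ and a Borel set $B\subseteq Z$ define $\Phi_B\xi\in\ell^1(F)$ by
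\[
(\Phi_B\xi)(v)=\int_B\int_G\xi(x)(g)\,p_\omega(g,v)\,dg\,d\nu(x,\omega).
\]
We have $\|\Phi_B\xi\|_1\le\|\xi\|_C$, where $C$ is the projection of $Z$ to $X$, and $\sum_v(\Phi_Z\xi)(v)=\sigma(\xi)$.

For $t\in\Sigma$ the sets $Z(t,s)=\{(x,\omega)\in Z:\omega(t)=s\}$, $s\in T$, partition $Z$. On $Z(t,s)$ we have $t^{-1}\cdot(x,\omega)=(s^{-1}x,\omega')$, where $\omega'(v)=s^{-1}\omega(tv)$, and therefore $p_{\omega'}(s^{-1}g,t^{-1}v)=p_\omega(g,v)$. Invariance of $\nu$ and of Haar measure now gives $t\,\Phi_Z\xi=\sum_s\Phi_{Z(t,s)}(s\cdot\xi)$, that is,
\[
\Phi_Z\xi-t\,\Phi_Z\xi=\sum_{s\in T}\Phi_{Z(t,s)}(\xi-s\cdot\xi).
\]
Since $F$ is not amenable, its fundamental class vanishes \cite{BW}: there are $\phi_a,\phi_b\in\ell^\infty(F)$ with $\sum_vf(v)=\sum_{t=a,b}\langle\phi_t,f-tf\rangle$ for all $f\in\ell^1(F)$. Taking $f=\Phi_Z\xi$ we obtain \eqref{eq:boundary}, with $S=T$ and $\psi_s=\sum_{t=a,b}\phi_t\circ\Phi_{Z(t,s)}$.
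\end{proof}

\section{Characterizing amenability}

We now construct an invariant measure on a tree space for every non-amenable action. We first find a random walk which escapes at linear speed, then make its speed almost constant, and finally index it by a tree.

Let $S\subseteq G$ be finite and symmetric, and define an involution of $X\times S$ by $\iota(x,s)=(s^{-1}x,s^{-1})$. A \emph{reversible walk} with steps in $S$ is a compactly supported $\iota$-invariant Radon probability measure $c$ on $X\times S$. Let $\mu$ be its marginal on $X$, and write $dc(x,s)=p(x,s)\,d\mu(x)$, where $p$ is Borel and each $p(x,\cdot)$ is a probability measure on $S$. The associated Markov chain starts at a point $x_0$ with law $\mu$, chooses $s_n$ with law $p(x_{n-1},\cdot)$, and moves to $x_n=s_n^{-1}x_{n-1}$. We put $g_n=s_1\cdots s_n$.

Invariance under $\iota$ is the detailed balance condition. It implies that every $x_n$ has law $\mu$, and that $(x_0,s_1,\dots,s_n)$ has the same law as $(x_n,s_n^{-1},\dots,s_1^{-1})$. In particular the law of $(x_0,g_n)$ is again a reversible walk.

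The first step is a version of Kesten's criterion.

\begin{proposition}\label{prop:kesten}
If the action is not topologically amenable, there are a reversible walk with steps in a finite set $S$, and $\lambda<1$, with the following property. For every $U$ with $S\subseteq G_U$ there is $M$ such that
\[
\Prob(|g_n|_U\le k)\le\lambda^nM^k\qquad\text{for all integers }n,k\ge0.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite} there are a finite symmetric $S$, a compact $C$ and $0<h<1$ such that $\max_{s\in S}\|\xi-s\cdot\xi\|_C\ge4h$ for every $\xi\in\mathcal P$. Let $K=(C\times S)\cup\iota(C\times S)$. For non-negative $\xi\in C(X,L^1(G))$ consider the continuous $\iota$-invariant functions
\[
D\xi(x,s)=\|\xi(x)-s\xi(s^{-1}x)\|_1,\qquad N\xi(x,s)=\|\xi(x)\|_1+\|\xi(s^{-1}x)\|_1.
\]

We claim that no such $\xi$ satisfies $D\xi<hN\xi$ throughout $K$. Otherwise, after adding to $\xi$ a small multiple of a fixed probability density, we may assume that $\sigma(\xi)>0$ everywhere. Non-zero vectors in a normed space satisfy
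\[
\left\|\frac f{\|f\|}-\frac{f'}{\|f'\|}\right\|\le\frac{4\|f-f'\|}{\|f\|+\|f'\|},
\]
so $\xi/\sigma(\xi)\in\mathcal P$ has $D(\xi/\sigma(\xi))<4h$ on $K$. This contradicts the choice of $h$.

Consider the functions $u\in C(K)$ such that $u>D\xi-hN\xi$ on $K$ for some $\xi\ge0$. Since $D$ is subadditive and $N$ is additive, they form an open convex cone. It contains the strictly positive functions, and by the claim it does not contain $0$. The Hahn--Banach theorem gives a Radon probability measure $c$ on $K$ with
\begin{equation}\label{eq:cheeger}
\int D\xi\,dc\ge h\int N\xi\,dc\qquad(\xi\ge0).
\end{equation}
Averaging $c$ with its image under $\iota$, we may assume that it is a reversible walk.

On $L^2(X,\mu;L^2(G))$ define $(Q\eta)(x)=\sum_sp(x,s)\,s\eta(s^{-1}x)$. This is a self-adjoint contraction, by $\iota$-invariance. For $\eta\in C_c(X\times G)$ the functions $\eta_1(x,s)=\eta(x)$ and $\eta_2(x,s)=s\eta(s^{-1}x)$ both have norm $\|\eta\|$ in $L^2(c;L^2(G))$, and $\langle\eta_1,\eta_2\rangle=\langle\eta,Q\eta\rangle$. Applying \eqref{eq:cheeger} to $\xi=\eta^2$ and using the Cauchy--Schwarz inequality, we get
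\[
2h\|\eta\|^2\le\|\eta_1-\eta_2\|\,\|\eta_1+\eta_2\|=2\big(\|\eta\|^4-\langle\eta,Q\eta\rangle^2\big)^{1/2}.
\]
By density $\|Q\|\le\lambda:=\sqrt{1-h^2}$.

Regard the indicator functions of $U$ and $U^{k+1}$ as constant functions of $x$. Then
\[
\vol(U)\,\Prob(|g_n|_U\le k)\le\mathbb E\vol(g_nU\cap U^{k+1})=\langle Q^n1_U,1_{U^{k+1}}\rangle\le\lambda^n\vol(U^{k+1}).
\]
If $U^2$ is covered by $M$ left translates of $U$, then $\vol(U^{k+1})\le M^k\vol(U)$, and the result follows.
\end{proof}

We will twice need to pass from large average degree to large minimum degree. The argument is standard for finite graphs; for invariant percolation on trees compare \cite{Haggstrom}.

\begin{lemma}\label{lem:core}
Let $(Y,\mu)$ be a probability space, $I$ a finite set and $p:Y\times I\to[0,1]$ a measurable function. Suppose that the measure $dc(y,i)=p(y,i)\,d\mu(y)$ is invariant under a measurable involution $\iota$ of $Y\times I$. Write $y^i$ for the first coordinate of $\iota(y,i)$, and put $e(B)=c\{(y,i):y\in B,\ y^i\in B\}$. For every measurable $B\subseteq Y$ and $\tau>0$ there is a measurable $B'\subseteq B$ such that
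\[
e(B')\ge e(B)-2\tau,\qquad\text{and}\qquad\sum_{i:\,y^i\in B'}p(y,i)\ge\tau\quad\text{for all }y\in B'.
\]
\end{lemma}

\begin{proof}
Let $B_0=B$ and $B_{n+1}=\{y\in B_n:\sum_{i:\,y^i\in B_n}p(y,i)\ge\tau\}$. If a pair is counted in $e(B_n)$ but not in $e(B_{n+1})$, then it or its image under $\iota$ has first coordinate in $B_n\setminus B_{n+1}$. Hence $e(B_n)-e(B_{n+1})\le2\tau\mu(B_n\setminus B_{n+1})$. Since $I$ is finite, $B'=\bigcap B_n$ has both properties.
\end{proof}

\begin{proposition}\label{prop:speed}
Suppose that the action is not topologically amenable, and let $S$ and $U$ be as in Proposition \ref{prop:kesten}. For all $\eps,\delta>0$ there are $r>0$ and a reversible walk with steps in a finite set $T\subseteq G_U$ such that $|g|_U\le(1+\eps)r$ for all $g\in T$, and whose chain satisfies
\[
\Prob(|g'_k|_U\le rk)\le\delta^k\qquad(k\ge1).
\]
\end{proposition}

\begin{proof}
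Start with the walk of Proposition \ref{prop:kesten}. Call $\kappa>0$ \emph{slow} if
\[
\limsup_n\Prob(|g_n|_U\le\kappa n)^{1/n}<1.
\]
The slow numbers form an interval. It contains all small $\kappa$, by that proposition, and it does not contain any $\kappa\ge\max_{s\in S}|s|_U$. So we can choose a slow $\kappa$ such that $(1+\eps)\kappa$ is not slow.

There are $A\ge1$ and $\beta<1$ with $\Prob(|g_n|_U\le\kappa n)\le A\beta^n$ for all $n$. On the other hand $q_n=\Prob(|g_n|_U\le(1+\eps)\kappa n)$ satisfies $\limsup q_n^{1/n}=1$. Choose $L$ such that $q=q_L$ is positive and $8A\beta^L/q^2\le\delta$. Put $r=\kappa L$ and $T=\{g\in S^L:|g|_U\le(1+\eps)r\}$.

Let $c_L$ be the law of $(x_0,g_L)$, with transition function $p_L$. Its restriction to $X\times T$ is $\iota$-invariant and has mass $q$. Apply Lemma \ref{lem:core} to this restriction, with $B=X$ and $\tau=q/4$. Let $c'$ be the normalized restriction of $c_L$ to
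\[
\{(x,g)\in X\times T:x\in B',\ g^{-1}x\in B'\},
\]
a set of mass at least $q/2$. Then $c'$ is a reversible walk whose chain stays in $B'$. Its marginal satisfies $\mu'\le(2/q)\mu$, and its transition function satisfies $p'\le(4/q)p_L$ on $B'$. Comparing the probabilities of individual paths, we obtain
\[
\Prob(|g'_k|_U\le rk)\le\frac2q\Big(\frac4q\Big)^k\Prob(|g_{kL}|_U\le\kappa kL)\le\frac{2A}q\Big(\frac{4\beta^L}q\Big)^k\le\delta^k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tree}
Suppose that the action is not topologically amenable, and let $S$ and $U$ be as in Proposition \ref{prop:kesten}. For every $\eps>0$ there are $T$ and $r$ such that some tree space in $X\times\Omega(U,T,r,\eps)$ carries an invariant Radon probability measure.
\end{proposition}

\begin{proof}
Take the walk $c'$ of Proposition \ref{prop:speed} with $\delta=1/100$, and let $\mu'$ and $p'$ be its marginal and transition function. Let $\Theta$ be the free product of twelve groups of order two, and $I$ its set of twelve generators. The Cayley graph of $\Theta$ is a tree. Let $Y$ be the space of pairs $(x,\phi)$, where $x\in X$ and $\phi:\Theta\to G$ satisfies $\phi(e)=e$ and $\phi(\gamma)^{-1}\phi(\gamma i)\in T$ for all $\gamma\in\Theta$, $i\in I$. The group $\Theta$ acts on $Y$ by the formula \eqref{eq:action}. Since $Y$ is the product of $X$ with a compact metrizable space, its Borel sets form the product $\sigma$-algebra.

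Define a probability measure $\nu_0$ on $Y$ as follows. Choose $x$ with law $\mu'$. Then work outwards from $e$, choosing each increment $\phi(\gamma)^{-1}\phi(\gamma i)$, where $|\gamma i|>|\gamma|$, with law $p'(\phi(\gamma)^{-1}x,\cdot)$, independently given the earlier generations. For fixed $i\in I$ the same measure is obtained by choosing $(x,\phi(i))$ with law $c'$ and working outwards from both ends of the edge $\{e,i\}$. The element $i$ exchanges the two sides of this edge and acts on $(x,\phi(i))$ by $\iota$. Hence $\nu_0$ is $\Theta$-invariant.

Let $B$ be the set of $(x,\phi)$ with $|\phi(\gamma)|_U\ge r|\gamma|$ for all $\gamma\in\Theta$. As $\phi(\gamma)$ has the law of $g'_{|\gamma|}$, we have
\[
\nu_0(Y\setminus B)\le\sum_{k\ge1}(12/100)^k<1/6.
\]
Apply Lemma \ref{lem:core} with $\iota(y,i)=(i\cdot y,i)$, $p=1/12$ and $\tau=1/3$. Since $e(B)>2/3$, we get a set $B'\subseteq B$ of positive measure such that $I(y)=\{i\in I:i\cdot y\in B'\}$ has at least four elements for every $y\in B'$.

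We next let $F$ act on $\mathcal D=\{(y,i):y\in B',\ i\in I(y)\}$, equipped with the normalized product of $\nu_0$ and counting measure. Fix a cyclic order on $I$, and let $\rho(y,i)=(y,i^+)$, where $i^+$ is the successor of $i$ in $I(y)$. Both $\iota$ and $\rho$ are measure preserving bijections of $\mathcal D$, and every orbit of $\rho$ has at least four points. Fix a bijection $\ell:\Sigma\to\{0,1,2,3\}$, and for $z\in\mathcal D$ and $t\in\Sigma$ put
\[
z\cdot t=\rho^{\ell(t^{-1})}\,\iota\,\rho^{-\ell(t)}(z).
\]
The maps for $t$ and $t^{-1}$ are mutually inverse, so this defines a measure preserving right action of $F$.

Let $\alpha(z,t)\in I$ be the second coordinate of $\rho^{-\ell(t)}(z)$. Then $\alpha(z\cdot t,t')$ is the second coordinate of $\rho^{\ell(t^{-1})-\ell(t')}\iota\rho^{-\ell(t)}(z)$. The exponent $\ell(t^{-1})-\ell(t')$ has absolute value at most three, so
\[
\alpha(z\cdot t,t')=\alpha(z,t)\quad\text{if and only if}\quad t'=t^{-1}.
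\]
Therefore $\alpha$ extends to a map $\mathcal D\times F\to\Theta$ with $\alpha(z,wv)=\alpha(z,w)\alpha(z\cdot w,v)$, and this map takes reduced words to reduced words: $|\alpha(z,v)|=|v|$. If $z$ has first coordinate $y$, then $z\cdot w$ has first coordinate $\alpha(z,w)^{-1}\cdot y$.

For $z$ with first coordinate $(x,\phi)$ put $\omega_z(v)=\phi(\alpha(z,v))$ and $\Psi(z)=(x,\omega_z)$. The identities above give $\Psi(z\cdot w)=w^{-1}\cdot\Psi(z)$. The first coordinate of $z\cdot w$ lies in $B$, so
\[
|\omega_z(w)^{-1}\omega_z(wv)|_U=|\omega_{z\cdot w}(v)|_U\ge r|v|.
\]
The increments of $\omega_z$ lie in $T$, which gives the upper bound $(1+\eps)r|v|$. Thus $\omega_z\in\Omega=\Omega(U,T,r,\eps)$, and the image $\nu$ under $\Psi$ of the measure on $\mathcal D$ is an $F$-invariant probability measure on $X\times\Omega$.

Finally let $C$ be a compact set carrying $\mu'$. The set
\[
Z=\{(x,\omega)\in X\times\Omega:\omega(v)^{-1}x\in C\text{ for all }v\in F\}
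\]
is a tree space, and $\nu(Z)=1$ by invariance. Integration against $\nu$ is an invariant state on $C(Z)$, which gives the required Radon measure.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let a locally compact group $G$ act continuously on a locally compact space $X$, and let $\eps>0$. The following are equivalent:
\begin{enumerate}
\item the action is topologically amenable,
\item $\GX\ne0$ in $\Huf$,
\item no tree space of distortion $1+\eps$ carries an $F$-invariant Radon probability measure,
\item $H_0(F,C(Z))=0$ for every tree space $Z$ of distortion $1+\eps$.
\end{enumerate}
If $G$ is compactly generated, it suffices in (3) and (4) to consider any one generating neighbourhood $U$. If $X$ is compact, it suffices to consider the spaces $Z=X\times\Omega$.
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$. Let $\xi_i$ be a net as in the definition of amenability. On $\xi_i$ the left hand side of \eqref{eq:boundary} is $1$, while the right hand side tends to $0$. So \eqref{eq:boundary} cannot hold.

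$(2)\Longrightarrow(3)$ is Proposition \ref{prop:transfer}.

$(3)\Longrightarrow(1)$ is Proposition \ref{prop:tree}. It applies to every $U$ with $S\subseteq G_U$. Such a $U$ always exists, and every generating $U$ qualifies.

$(3)\Longleftrightarrow(4)$ is Lemma \ref{lem:duality}. For the last assertion note that an invariant measure on $Z$ is also one on $X\times\Omega$.
\end{proof}

Taking $X$ to be a point gives the following.

\begin{corollary}
Let $G$ be a non-amenable finitely generated group with any word metric, and let $\eps>0$. For some $r$ there is an $F$-invariant random map $F\to G$ which multiplies every distance by a factor between $r$ and $(1+\eps)r$.
\end{corollary}

This fails for $\eps=0$. If the Cayley graph has degree three, as for the free product of three groups of order two, then two of the four geodesics from $\omega(e)$ to the points $\omega(t)$, $t\in\Sigma$, share their first edge. Their endpoints are at distance less than $2r$.

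\section{Exactness and graphs of large girth}

We write $b_1(\Lambda)$ for the first Betti number of a finite graph $\Lambda$. An \emph{$L$-subdivision} of a graph is obtained by replacing its edges with internally disjoint paths of length at most $L$. Subgraphs need not be induced.

We use the following theorem, in which necessity is due to Brodzki, Niblo, \v Spakula, Willett and Wright \cite{ULA} and sufficiency to Elek \cite{Elek}. A connected graph $\Gamma$ of bounded degree has property A if and only if
\begin{itemize}
\item[(ULA)] for every $h>0$ there is $M$ such that every non-empty finite subgraph $Y$ of $\Gamma$ has a non-empty set $A$ of at most $M$ vertices which is left by at most $h|A|$ edges of $Y$.
\end{itemize}

The next proposition combines the Erd\H os deletion method with routing along random walks, a familiar way of finding minors in expanders (see for example \cite{KN}). The endpoints of the walks are taken so sparse that the walks can be kept apart.

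\begin{proposition}\label{prop:girth}
For every $d$ and $0<h<1$ there is $\rho>0$ such that for every $R\ge2$ there is $M$ with the following property. Let $Y$ be a non-empty finite graph of maximum degree at most $d$, in which every set $A$ of at most $M$ vertices is left by at least $h|A|$ edges. Then $Y$ has a non-empty subgraph $\Lambda$ of girth greater than $R$ with $|E(\Lambda)|\ge(1+\rho)|V(\Lambda)|$.
\end{proposition}

\begin{proof}
Let $m$ be a large integer, and put $\ell=3m$, $\rho=m^{-3}$, $M=(d+1)^{R\ell}$ and $n=|V(Y)|$. The notation $o(\cdot)$ refers to $m\to\infty$ and is uniform in $R$ and $Y$.

Let $P$ be the symmetric stochastic matrix with $P(u,v)=1/2d$ for adjacent vertices and no other off-diagonal entries. It is positive semidefinite. If $f$ is supported on at most $M$ vertices, then the hypothesis applied to the level sets of $f^2$ gives
\[
h\|f\|^2\le\sum_{uv\in E(Y)}|f(u)^2-f(v)^2|\le2d\,\langle(1-P)f,f\rangle^{1/2}\|f\|.
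\]
So the compression of $P$ to any ball of radius $R\ell$ has norm at most $\lambda=1-h^2/4d^2$, and
\begin{equation}\label{eq:heat}
P^k(u,v)\le\lambda^k\qquad(u,v\in V(Y),\ k\le R\ell).
\end{equation}

By a \emph{walk} we mean a sequence $\pi=(\pi_0,\dots,\pi_\ell)$ whose weight $w(\pi)=\prod_iP(\pi_{i-1},\pi_i)$ is positive. Its \emph{end at $\pi_0$} is $\{\pi_0,\dots,\pi_m\}$, and its \emph{end at $\pi_\ell$} is $\{\pi_{2m},\dots,\pi_\ell\}$. A walk is \emph{admissible} if its two ends are disjoint. The walks with $\pi_i=y$, for given $i$ and $y$, have total weight $1$. Those with $\pi_i=\pi_j$, for given $i<j$, have total weight $\tr P^{j-i}$. By \eqref{eq:heat} the admissible walks have total weight at least $n(1-(m+1)^2\lambda^m)$.

Declare each vertex a \emph{terminal} with probability $\rho$, and mark each admissible walk with probability $3w(\pi)/\rho$, all independently. The latter number is at most $3\lambda^\ell/\rho$, which is less than $1$ for large $m$. Let $\Lambda_0$ be the multigraph whose vertices are the terminals and whose edges are the marked walks joining two terminals. It has no loops, and
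\[
\mathbb E|V(\Lambda_0)|=\rho n,\qquad\mathbb E|E(\Lambda_0)|=(3-o(1))\rho n.
\]
We count three kinds of \emph{defects}. The factors of $2$ below account for the two directions in which a walk can be read.

(a) Cycles in $\Lambda_0$ of length $k$, where $2\le k\le R$. Their expected number is at most
\[
\sum_{k=2}^R\rho^k(2\cdot3/\rho)^k\tr P^{k\ell}\le n\sum_{k\ge2}(6\lambda^\ell)^k.
\]

(b) Pairs of edges $\pi,\pi'$ of $\Lambda_0$ which have no common endpoint but meet in $Y$. Such a pair is present with probability $9\rho^2w(\pi)w(\pi')$. Summing over the common vertex and its two positions, the expected number is at most $9\rho^2(\ell+1)^2n$.

(c) Pairs of edges $\pi,\pi'$ with exactly one common endpoint $v$ which, when read from $v$, satisfy $\pi_i=\pi'_j$ for some $i,j$ with $\max\{i,j\}>m$. Such a pair is present with probability $9\rho\,w(\pi)w(\pi')$. For given $v,i,j$ and given directions, the sum of $w(\pi)w(\pi')$ is at most $P^{i+j}(v,v)\le\lambda^m$. So the expected number is at most $36\rho(\ell+1)^2\lambda^mn$.

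All three bounds are $o(\rho n)$. Fix $m$ large enough, depending only on $d$ and $h$. Then for some outcome $|E(\Lambda_0)|-|V(\Lambda_0)|$ exceeds the number of defects by at least $\rho n$. Delete one edge from each defect, and then delete isolated vertices. The resulting graph $\Lambda_1$ has girth greater than $R$, and $|E(\Lambda_1)|-|V(\Lambda_1)|\ge\rho n$. Two distinct walks of $\Lambda_1$ can meet only if they have a common terminal, and then only at positions within $m$ steps of it.

For each vertex $v$ of $\Lambda_1$ let $B_v$ be the union of the ends at $v$ of the walks of $\Lambda_1$. These sets are connected in $Y$. They are pairwise disjoint, by the previous sentence on distinct walks and by admissibility. For a walk $\pi$ of $\Lambda_1$, the vertices $\pi_i$ with $m<i<2m$ lie on no other walk of $\Lambda_1$. Hence $\pi_m,\dots,\pi_{2m}$ contains a path $Q_\pi$ from $B_{\pi_0}$ to $B_{\pi_\ell}$ whose interior vertices lie in no $B_v$ and on no other walk.

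Let $\Lambda\subseteq Y$ be the union of the paths $Q_\pi$ and of a spanning tree of each $B_v$. Contracting these trees gives a subdivision of $\Lambda_1$. Therefore $\Lambda$ has girth greater than $R$, and $|E(\Lambda)|-|V(\Lambda)|\ge\rho n\ge\rho|V(\Lambda)|$.
\end{proof}

\begin{theorem}\label{thm:girth}
Let $\Gamma$ be a connected graph of bounded degree. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has property A,
\item for every $\eps>0$ there is $R$ such that $b_1(\Lambda)\le\eps|V(\Lambda)|$ for every finite subgraph $\Lambda$ of girth greater than $R$,
\item there is no $L$ such that $\Gamma$ contains $L$-subdivisions of finite graphs of minimum degree at least three and arbitrarily large girth.
\end{enumerate}
If $\Gamma$ is a Cayley graph of $G$, these conditions hold if and only if $[G\curvearrowright\beta G]\ne0$, that is, if and only if $G$ is exact.
\end{theorem}

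\begin{proof}
$(1)\Longrightarrow(2)$. Take $M$ from (ULA) with $h=\eps$, and let $\Lambda$ have girth greater than $M$. By removing one set at a time we partition $V(\Lambda)$ into sets of size at most $M$, with at most $\eps|V(\Lambda)|$ edges between different sets. Deleting these edges leaves a forest, so $b_1(\Lambda)\le\eps|V(\Lambda)|$.

$(2)\Longrightarrow(3)$. A graph with $k$ edges and minimum degree at least three has at most $2k/3$ vertices. Any $L$-subdivision of it has $b_1\ge k/3$ and at most $Lk$ vertices.

$(3)\Longrightarrow(1)$. Suppose that (ULA) fails. By Proposition \ref{prop:girth} there is $\rho>0$ such that, for every $R$, $\Gamma$ has a non-empty finite subgraph of girth greater than $R$ with $|E|\ge(1+\rho)|V|$. Take a minimal such subgraph, and put $L=\lceil1/\rho\rceil$. It has no vertex of degree at most one, no component which is a cycle, and no $L$ consecutive vertices of degree two, since deleting any of these would preserve the inequality. It is therefore an $L$-subdivision of a graph of minimum degree at least three and girth greater than $R/L$.

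The last assertion follows from \cite{HR,GK,Ozawa} and Theorem \ref{thm:main}.
\end{proof}

\section{Coarse embeddings}

A sequence of connected graphs $\Lambda_j$ \emph{embeds coarsely} in $\Gamma$ if there are maps $\phi_j:V(\Lambda_j)\to V(\Gamma)$, an integer $L$ and a function $\theta:\mathbb N\to\mathbb N$ such that adjacent vertices are sent to vertices at distance at most $L$, and $d(\phi_ju,\phi_jv)\le t$ implies $d(u,v)\le\theta(t)$. We conclude by showing that Theorem \ref{thm:girth} cannot be strengthened to give such an embedding. The construction uses towers of random double covers, which were studied for a different purpose by Bilu and Linial \cite{BL}.

\begin{theorem}\label{thm:example}
There is a connected graph $\Gamma$ of maximum degree four, without property A, in which no sequence of finite connected graphs of minimum degree at least three and girth tending to infinity embeds coarsely.
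\end{theorem}

\begin{proof}
By the theorem of Erd\H os and Sachs \cite{ES}, for each $n\ge3$ there is a connected cubic graph $Y_{n,n}$ of girth at least $n$ with at most $2^{n+1}$ vertices. For $i=n,\dots,1$ let $Y_{n,i-1}$ be a random double cover of $Y_{n,i}$, each edge being lifted in one of the two possible ways independently and uniformly. All these graphs are cubic, have girth at least $n$, and have at most $8^n$ vertices. We claim that almost surely:
\begin{itemize}
\item[$(*)$] for all $i\ge0$, $q\ge1$ and all sufficiently large $n$, no connected subgraph $A$ of $Y_{n,i}$ with $|E(A)|\ge(1+1/q)|V(A)|$ projects injectively to $Y_{n,i+9q}$.
\end{itemize}
Such an $A$ would be a lift of a connected subgraph $B$ of $Y_{n,i+9q}$ with $t$ vertices and at least $(1+1/q)t$ edges. As $B$ contains a cycle, $t\ge n$. There are at most $8^n9^t2^{3t/2}\le8^n32^t$ connected subgraphs with $t$ vertices: traverse a spanning tree, and then choose the edges. The expected number of lifts of $B$ to one random double cover is $2^{|V(B)|-|E(B)|}$, so the expected number of lifts through $9q$ levels is at most $2^{-9t}$. The probability of failure for given $i,q,n$ is therefore at most $8^n\sum_{t\ge n}16^{-t}\le2^{1-n}$. The claim follows from the Borel--Cantelli lemma, and we fix covers satisfying $(*)$.

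Form $\Gamma_n$ from the graph $Y_{n,0}$ by adding the vertices, but not the edges, of $Y_{n,1},\dots,Y_{n,n}$, and joining each vertex of $Y_{n,i-1}$ to its image in $Y_{n,i}$ by a path of length $i$. Thus $\Gamma_n$ consists of subdivided binary trees, rooted at the vertices of $Y_{n,n}$, whose leaves are joined by the edges of $Y_{n,0}$. It is connected because $Y_{n,n}$ is. Obtain $\Gamma$ by joining a root of $\Gamma_n$ to a root of $\Gamma_{n+1}$ by a path of length $n$, using each root at most once. Then $\Gamma$ has maximum degree four. It contains the graphs $Y_{n,0}$, so it does not have property A. Let $\Gamma_n^i$ be the part of $\Gamma_n$ at or below level $i$. Let $\Gamma^i$ be the union of the $\Gamma_n^i$ for $n>i$ with the graphs $\Gamma_n$ for $n\le i$ and the connecting paths that start from the latter.

Suppose that $\phi_j:\Lambda_j\to\Gamma$ is a coarse embedding of a sequence as in the statement, with constants $L$ and $\theta$. Extend $\phi_j$ over the edges by geodesics.

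We first locate the image. Fix $t>\theta(0)$. When the girth of $\Lambda_j$ exceeds $4t$, each ball of radius $t$ in $\Lambda_j$ contains $2^{t-\theta(0)}$ vertices at mutual distances greater than $\theta(0)$, and these have distinct images. In particular the size of the image tends to infinity with $j$. Choose $t$ with $2^{t-\theta(0)}>3Lt+1$. If $i_0>2Lt$, then a ball of radius $Lt$ in $\Gamma$ centred outside $\Gamma^{i_0}$ is a path or a tripod, and has at most $3Lt+1$ vertices. So for large $j$ the vertices of $\Lambda_j$ map into $\Gamma^{i_0}$, and all of $\Lambda_j$ maps into $\Gamma^i$, where $i=i_0+L$. The components of $\Gamma^i$ are finite and $\Lambda_j$ is connected. Hence for large $j$ the image lies in a single $\Gamma_n^i$, with $n\to\infty$ as $j\to\infty$.

From now on we drop the index $j$, and \emph{bounded} means bounded independently of $j$. Collapsing each tree in $\Gamma_n^i$ to its top vertex defines a map $\Gamma_n^i\to Y_{n,i}$. Let $\psi:\Lambda\to Y_{n,i}$ be its composition with $\phi$, and let $A$ be the image of $\psi$. This is a connected subgraph with $|V(A)|\le(L+1)|E(\Lambda)|$. For each vertex $y$ of $A$ choose an endpoint $\chi(y)$ of an edge of $\Lambda$ whose image contains $y$. Then
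\[
d_A(y,\psi\chi(y))\le L,\qquad d_\Gamma(y,\phi\chi(y))\le L+i^2.
\]
Consequently, if $y,y'\in V(A)$ are at bounded distance in $\Gamma$, then $\chi(y)$ and $\chi(y')$ are at bounded distance in $\Lambda$, and so $y$ and $y'$ are at bounded distance in $A$.

Adjacent vertices of $A$ are at distance at most $2i^2+1$ in $\Gamma$. Hence $\chi$ extends to a map $A\to\Lambda$ taking edges to paths of bounded length. For a vertex $u$ of $\Lambda$ we have $d_\Gamma(\phi u,\phi\chi\psi u)\le L+2i^2$, so $\chi\psi$ moves points a bounded distance. When the girth of $\Lambda$ is large, all closed paths of bounded length are null-homotopic, and so $\chi\psi$ is homotopic to the identity. Thus $b_1(A)\ge b_1(\Lambda)$. With $q=3(L+1)$ we obtain
\[
|E(A)|-|V(A)|\ge|E(\Lambda)|-|V(\Lambda)|\ge|E(\Lambda)|/3\ge|V(A)|/q.
\]

Finally, two vertices of $A$ with the same image in $Y_{n,i+9q}$ are at distance at most $2(i+9q)^2$ in $\Gamma$. They are therefore joined by a path of bounded length in $A$. Its projection to $Y_{n,i+9q}$ is closed and, for large $n$, shorter than the girth. So the projection is null-homotopic, and the path itself is closed. Thus $A$ projects injectively to $Y_{n,i+9q}$, contradicting $(*)$.
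\end{proof}

\end{document}
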